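\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dr}{\mathbf d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{The nestling threshold is a natural boundary for the velocity of random walks in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the velocity of a random walk in a uniformly elliptic i.i.d.\ environment on $\Z^d$, $d\ge2$, as a function of an external field. It is analytic for non-nestling fields. At the nestling threshold the walk is still ballistic and the velocity has derivatives of all orders. We prove that, for a generic law of the environment with any prescribed convex support, the whole threshold is nevertheless a natural boundary: no coordinate of the velocity continues analytically across any of its points.

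This locates a Griffiths singularity inside the ballistic phase. It has no counterpart in dimension one, where the velocity is analytic throughout that phase (Faggionato and Salvi, arXiv:1802.07874).
\end{abstract}

\tableofcontents

\section{Introduction}

The velocity is the basic macroscopic quantity attached to a random walk in random environment (RWRE). In dimension $d\ge2$ much work has gone into deciding when it is non-zero, from Kalikow's condition \cite{Kal,SZ} to the recent preprint \cite{OAI}, which derives ballisticity from directional transience. Less is known about how it responds to an external field. First derivatives were obtained by Guo \cite{Guo} and, for random conductances, by Berger, Gantert and Nagel \cite{BGN}. Low disorder expansions of the velocity and of the invariant measure are due to Sabot \cite{Sab} and to Campos and Ram\'{\i}rez \cite{CR}.

Analytic dependence on parameters is usually derived from exponential estimates. This is so for the escape rate on hyperbolic groups \cite{Gou}, for the tree builder random walk \cite{AR}, and for the annealed rate function of a non-nestling RWRE near its zero \cite{PZ}. Exponential estimates in time are lost when the walk becomes \emph{nestling}, that is, when the convex hull of its local drifts reaches the origin \cite{Zer,Sz}. In dimension one the velocity does not notice this loss: Faggionato and Salvi \cite{FS} prove that it is analytic in the field wherever it is non-zero, apart from the endpoints of the ballistic intervals. On the other hand, rare regions are known to destroy analyticity in disordered ferromagnets well away from the phase transition \cite{Gri}.

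Our objective is to decide which of these two pictures describes the onset of nestling when $d\ge2$. We know of no published result on this question. We show that the second picture is the typical one, at every point of the threshold and however weak the disorder. We now introduce the model.

Let $d\ge2$ and $\Lambda=\{e\in\Z^d:|e|_1=1\}$. For a probability vector $\theta$ on $\Lambda$ and a field $h\in\R^d$, set
\[
\dr(\theta)=\sum_{e\in\Lambda}\theta(e)e,\qquad
\theta^h(e)=\frac{\theta(e)e^{h\cdot e}}{Z_\theta(h)},\qquad
Z_\theta(h)=\sum_{e\in\Lambda}\theta(e)e^{h\cdot e}.
\]
We call $\theta$ \emph{$\kappa$-elliptic} if all its entries are at least $\kappa$. Throughout, $K$ is a compact convex set of probability vectors with positive entries, whose interior $K^\circ$ in the simplex is non-empty. Let $\cM$ be the space of probability measures on $K$, with the weak topology.

Given $\mu\in\cM$ and $h\in\R^d$, let $(\theta_x)_{x\in\Z^d}$ be i.i.d.\ with law $\mu$, and let $\omega_x=\theta_x^h$. Under the \emph{quenched law} $P_{x,\omega}$, the walk $(X_n)$ starts from $x$ and jumps from $y$ to $y+e$ with probability $\omega_y(e)$. The \emph{annealed law} $P_x$ is its average over $\omega$. When $X_n/n$ has a deterministic $P_0$-a.s.\ limit we denote it by $v_\mu(h)$. The walk is \emph{ballistic} if this limit is non-zero.

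\begin{definition}
The \emph{nestling region} is $\cN=\{h\in\R^d:\ \dr(\theta^h)=0\text{ for some }\theta\in K\}$. Its boundary $\partial\cN$ is the \emph{nestling threshold}.
\end{definition}

The equation $\dr(\theta^h)=0$ says that $h\cdot e_i=\frac12\log(\theta(-e_i)/\theta(e_i))$ for all $i$, so $\cN$ is compact. The map $\theta\mapsto Z_\theta(h)\dr(\theta^h)$ is linear. Hence $h\notin\cN$ if and only if there is a unit vector $\ell$ with $\dr(\theta^h)\cdot\ell>0$ on $K$. In particular, if $\mu$ has full support, the walk is nestling exactly when $h\in\cN$.

Passing to the limit, every $h_0\in\partial\cN$ admits a unit vector $\ell$ such that
\begin{equation}\label{exit}
\dr(\theta^{h_0})\cdot\ell\ge0\qquad\text{for all }\theta\in K.
\end{equation}
The inequality is strict on $K^\circ$. The function $t\mapsto\dr(\theta^{h_0+t\ell})\cdot\ell$ is strictly increasing, since its derivative is a variance. Thus $h_0+t\ell\notin\cN$ for $t>0$.

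Our first result, which is the easier one, says that no derivative of finite order detects the threshold.

\begin{theorem}\label{thm1}
Let $\mu\in\cM$ with $\mu(K^\circ)>0$. On $\R^d\setminus\cN$ the walk is ballistic and $v_\mu$ is real analytic. For every $k\ge1$ there is an open neighbourhood of $\partial\cN$ on which the walk is ballistic and $v_\mu$ is of class $C^k$.
\end{theorem}

A property holds for \emph{generic} $\mu$ if it holds on a dense $G_\delta$ set. A generic $\mu$ has full support. We now state the main result.

\begin{theorem}\label{thm2}
For generic $\mu\in\cM$ the following holds, simultaneously for all $j\in\{1,\dots,d\}$ and all open sets $O$ that meet $\partial\cN$: no real analytic function on $O$ coincides with $v_\mu\cdot e_j$ on $O\setminus\cN$. The same is true for a generic probability density on $K$, with respect to the $L^1$ topology.
\end{theorem}

The proof works along rays. For the class of all $\kappa$-elliptic environments it gives the following.

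\begin{corollary}\label{cor}
Let $0<\kappa<1/(2d)$, let $K$ be the set of all $\kappa$-elliptic vectors, and put $t_\kappa=\frac12\log\frac{1-(2d-1)\kappa}{\kappa}$. For generic $\mu$, the function $t\mapsto v_\mu(te_1)\cdot e_1$ is analytic on $(t_\kappa,\infty)$. It is positive near $t_\kappa$ and has derivatives of all orders there, but its Taylor series at $t_\kappa$ does not represent it on any interval $[t_\kappa,t_\kappa+\varepsilon)$.
\end{corollary}

\begin{remark}\leavevmode
\begin{itemize}
\item[(1)] The set $K$ may be an arbitrarily small ball, so there is no threshold on the strength of the disorder.
\item[(2)] For $d=1$ and $\varrho=\theta(-1)/\theta(1)$, the velocity equals $(1-e^{-2h}\mathbb E\varrho)/(1+e^{-2h}\mathbb E\varrho)$ when $h>\frac12\log\mathbb E\varrho$; see \cite{FS}. For non-constant $\varrho$ it is therefore analytic at the nestling threshold $\frac12\log\operatorname{ess\,sup}\varrho$.
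\item[(3)] We do not exhibit an explicit law with a natural boundary, and we do not treat finitely supported laws. We prove nothing about analyticity in the interior of $\cN$.
\end{itemize}
\end{remark}

The paper is organized as follows. Section \ref{s2} contains the regeneration estimates and the proof of Theorem \ref{thm1}. Section \ref{s3} reduces Theorem \ref{thm2} to a statement about finitely many impurities in a homogeneous medium. Section \ref{s4} proves that statement and concludes. A standard lemma is proved in the appendix, because we need its constants to be uniform.

\medskip\noindent\emph{Overview of the proofs}

A large box of sites with no drift has a small principal eigenvalue, which a small imaginary field moves to zero. Such boxes therefore produce poles near the real axis. The difficulty is that the velocity averages over all environments, so the poles may be smeared out or may cancel, and no Lee--Yang positivity is available. We proceed in three steps.
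\begin{enumerate}
\item Suppose that the velocity continues analytically, with uniform bounds, on an open set of laws. We insert $m$ impurities and deform the background law to a point mass. The coefficient of order $m$ of the low density expansion is then holomorphic in a disc \emph{independent of $m$}. This is a separate analyticity argument in the tradition of Bernstein and Siciak \cite{Sic}. The uniformity in $m$ comes from Lemma \ref{weak}.
\item In a homogeneous background we continue this coefficient to complex fields. Its singularities lie among the zeros of determinants attached to the possible arrangements of the impurities. Low order versions of such Green function expansions appear in \cite{Sab,CR}.
\item The determinant of a large box has a zero close to the origin. If the impurities are given independent transition vectors, this determinant is an irreducible polynomial that determines the arrangement. So its zero cannot be cancelled.
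\end{enumerate}

\section{Preliminaries}\label{s2}

Fix a unit vector $\ell$, and call $x\cdot\ell$ the \emph{level} of $x$. Positive constants $c,C$ may change from line to line. We write $\DD_\rho=\{t\in\mathbb C:|t|<\rho\}$.

\subsection{Regeneration and proof of Theorem \ref{thm1}}

An index $k\ge1$ is a \emph{cut time} of a finite or infinite path $(x_i)$ if $x_i\cdot\ell<x_k\cdot\ell\le x_j\cdot\ell$ whenever $i<k\le j$. Let $\cI$ be the set of nearest neighbour paths $\gamma=(x_0=0,\dots,x_n)$ with non-negative levels whose only cut time is $n$.

For any finite path write $|\gamma|=n$, $X(\gamma)=x_n-x_0$ and $R(\gamma)=\#\{x_0,\dots,x_{n-1}\}$. Let $\theta(\gamma,x)$ be the product of $\theta(e)$ over the steps $e$ that $\gamma$ takes from $x$. In an environment $\omega$ the path has probability $\omega(\gamma)=\prod_x\omega_x(\gamma,x)$. If the $\omega_x$ are i.i.d.\ with law $\nu$, its annealed probability is
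\[
W_\nu(\gamma)=\prod_x\int\theta(\gamma,x)\,\nu(d\theta).
\]

The first cut time $\tau_1$ of the walk is found by successive \emph{attempts}, as in \cite{SZ}. The first attempt starts when the level first becomes positive. An attempt fails when the walk falls below the level at which it started. The next one starts at the first later time when the level exceeds all previous levels. Then $\tau_1$ is the starting time of the first attempt that never fails. Put
\[
\sigma=\inf\{n:X_n\cdot\ell<X_0\cdot\ell\},\qquad \overline M=\sup_{n\le\sigma}(X_n-X_0)\cdot\ell .
\]
A failed attempt raises the starting level by at most $\overline M+1$, evaluated on that attempt.

\begin{lemma}\label{regen}
Let the $\omega_x$ be i.i.d.\ and $\kappa$-elliptic, with a law $\nu$ such that
\begin{equation}\label{kal}
\kappa\int(\dr(\theta)\cdot\ell)_+\,d\nu-\int(\dr(\theta)\cdot\ell)_-\,d\nu\ge\varepsilon>0 .
\end{equation}
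\begin{itemize}
\item[(i)] Almost surely there are infinitely many cut times. The pieces between consecutive ones, translated to the origin, are i.i.d.\ with law $W_\nu$ on $\cI$ and independent of the piece before $\tau_1$.
\item[(ii)] If $\dr(\theta)\cdot\ell\ge\eta>0$ $\nu$-a.s., then $\tau_1$ and the length of a piece have exponential tails, with constants depending only on $d,\kappa,\eta$.
\item[(iii)] For each $k$ there are $\eta_k,C_k>0$, depending only on $d,\kappa,\varepsilon,k$, such that $\sum_{\cI}|\gamma|^kW_\nu(\gamma)\le C_k$ whenever $\dr(\theta)\cdot\ell\ge-\eta_k$ $\nu$-a.s.
\end{itemize}
\end{lemma}

Part (i) is the renewal structure of Sznitman and Zerner \cite{SZ}. The lemma is proved in Appendix \ref{apx}. When the pieces have finite mean length, the law of large numbers gives
\begin{equation}\label{ND}
v=\frac{\mathsf N}{\mathsf D},\qquad \mathsf N=\sum_{\gamma\in\cI}X(\gamma)W_\nu(\gamma),\qquad \mathsf D=\sum_{\gamma\in\cI}|\gamma|\,W_\nu(\gamma)\ge1,
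\end{equation}
and $v\cdot\ell>0$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $W_h$ for the weights in the field $h$. If $h\notin\cN$, Lemma \ref{regen}(ii) applies for a suitable $\ell$. For complex $h'$ near $h$ we have $|W_{h'}(\gamma)|\le e^{C|h'-h||\gamma|}W_h(\gamma)$. So $\mathsf N$ and $\mathsf D$ are holomorphic near $h$, and $v_\mu$ is analytic there.

Let $h_0\in\partial\cN$, with $\ell$ as in \eqref{exit}. Then $\dr(\theta^h)\cdot\ell\ge-C|h-h_0|$ on $K$. Since $\mu(K^\circ)>0$, condition \eqref{kal} holds near $h_0$ with a fixed $\varepsilon$. By Lemma \ref{regen}(iii), the sums $\sum_\cI|\gamma|^{k+2}W_h(\gamma)$ are bounded on a neighbourhood of $h_0$. The derivatives of $W_h(\gamma)$ of order at most $k$ are bounded by $C|\gamma|^kW_h(\gamma)$. Hence the series \eqref{ND} can be differentiated $k$ times there.
\end{proof}

\subsection{Environments with finitely many weak sites}

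For $\eta\in(0,1]$ set $\lambda=\eta/4$ and $\delta=\eta^2/16$. From $e^{-y}\le1-y+y^2$ for $|y|\le1$ we get
\begin{equation}\label{super}
\sum_e\theta(e)e^{-j\lambda e\cdot\ell}\le e^{-2\delta}\qquad\text{if }\dr(\theta)\cdot\ell\ge\eta\text{ and }j\in\{1,2\}.
\end{equation}
A few sites of very weak drift can hold the walk for a long time. The next lemma shows that they do not affect the exponential \emph{rate} in the tail of the number of visited sites.

\begin{lemma}\label{weak}
Let $0<\eta'\le\eta$. Let $\omega$ be a $\kappa$-elliptic environment with $\dr(\omega_x)\cdot\ell\ge\eta'$ everywhere, and $\dr(\omega_x)\cdot\ell\ge\eta$ outside a set $A$ of at most $m$ sites. There are $c_*=c_*(d,\kappa,\eta)>0$ and $C=C(d,\kappa,\eta,\eta',m)$ such that:
\begin{itemize}
\item[(i)] for $j\in\{1,2\}$ and $x\in\Z^d$, the sum of $\omega(\gamma)e^{-j\lambda X(\gamma)\cdot\ell+\delta R(\gamma)}$ over all finite paths starting from $x$ is at most $C$;
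\item[(ii)] for all $n$, $\ \sum_{\gamma\in\cI:\,R(\gamma)=n}|\gamma|\,\omega(\gamma)\le Ce^{-c_*n}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Give a path the weight $\omega(\gamma)e^{-j\lambda X(\gamma)\cdot\ell}$. By \eqref{super}, the paths of length $k$ from a given site that avoid $A$ at times $1,\dots,k-1$ have total weight at most $C_0e^{-2\delta k}$, where $C_0=C_0(\eta)$. By Azuma's inequality, the loops at a given site have total weight at most some $g=g(\eta')$.

For $a,b\in A$ let $H(a,b)$ be the weight of the excursions from $a$ to $b$ with no intermediate visit to $A$. Define $\widetilde H$ in the same way, with an extra factor $e^{\delta(k-r)_+}$ for an excursion of length $k$. In the maximal row sum norm, $\|H\|\le C_1$ and $\|\widetilde H-H\|\le C_1e^{-\delta r}$, where $C_1=C_1(\eta)$.

Decompose a path in $A$ at its last visit to its starting point, then at its last visit to the next point, and so on. There are at most $m$ stages, so
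\[
\Big\|\sum_{n\ge0}H^n\Big\|\le\sum_{i=1}^mg^iC_1^{i-1}.
\]
We may therefore choose $r=r(\eta,\eta',m)$ so large that $\|\sum_n\widetilde H^n\|\le C$.

Now split any path from $x$ at its visits to $A$, into pieces of lengths $k_1,k_2,\dots$. A site visited during the first $r$ steps of a piece is within distance $r$ of $A\cup\{x\}$. Hence
\[
R(\gamma)\le(m+1)(2r+1)^d+\sum_i(k_i-r)_+ .
\]
The intermediate pieces are summed using $\widetilde H$. The first and last pieces each contribute at most $\sum_kC_0e^{-\delta k}$. This proves (i).

(ii) By (i), the probability of ever losing $L$ levels is at most $Ce^{-\lambda L}$, from any site. So $E_{x,\omega}[e^{\delta'(\overline M+1)};\sigma<\infty]\le C$ for $\delta'\le\lambda/2$.

If $A$ is empty, \eqref{super} gives $P_{x,\omega}[\sigma<\infty]\le e^{-2\delta}$ and $P_{x,\omega}[\overline M\ge L,\sigma<\infty]\le e^{-\lambda L}$. The same expectation is then at most some $q<1$, for a suitable $\delta'$. Both $q$ and $\delta'$ depend only on $\eta$.

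For general $A$, the bound $q$ still applies to failed attempts whose range of levels contains no level of a site of $A$, since such attempts take no step from $A$. Distinct attempts cover disjoint ranges of levels, so at most $m$ of them are of the other kind. Each attempt succeeds with probability at least some $\beta'=\beta'(\eta')>0$. Summing over sequences of attempts,
\[
E_{0,\omega}\big[e^{\delta'X_{\tau_1}\cdot\ell}\big]\le e^{\delta'}\sum_{i=0}^mC^i(1-q)^{-i-1}.
\]

By (i), the probability of visiting $n$ distinct sites without exceeding level $L$ is at most $Ce^{\lambda L-\delta n}$. Take $L=\delta n/(2\lambda)$. We find that the path up to time $\tau_1$ has $R\ge n$ with probability at most $Ce^{-2c_*n}$, where $c_*$ depends only on $\eta$.

On $\{\tau_1\ge n\}$ we have $X_n\cdot\ell\le X_{\tau_1}\cdot\ell$. So Azuma's inequality, with the drift bound $\eta'$, gives $E_{0,\omega}[\tau_1^2]\le C$. Finally, for $\gamma\in\cI$, the probability that the path up to time $\tau_1$ equals $\gamma$ is at least $\beta'\omega(\gamma)$. The Cauchy--Schwarz inequality yields (ii).
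\end{proof}

\section{Reduction to finitely many impurities}\label{s3}

Fix $h_0\in\partial\cN$, a vector $\ell$ satisfying \eqref{exit}, and $u\in\R^d\setminus\{0\}$. The map $\theta\mapsto\theta^{h_0}$ is projective, so it preserves our assumptions on $K$. We may and do assume that $h_0=0$. We write $\theta^t$ for $\theta^{t\ell}$, and take $\kappa$ such that $\theta^t$ is $\kappa$-elliptic for all $\theta\in K$ and $t\in[-1,1]$.

\begin{definition}
For $\rho\in(0,1]$ and $\Gamma>0$, let $\mathcal E(\rho,\Gamma)$ be the set of $\mu\in\cM$ for which $t\mapsto v_\mu(t\ell)\cdot u$, $0<t<\rho$, extends to a holomorphic function on $\DD_\rho$ bounded by $\Gamma$.
\end{definition}

This set is closed. Indeed, for fixed $t>0$ the series \eqref{ND} converge uniformly in $\mu$ by Lemma \ref{regen}(ii). So $v_\mu(t\ell)$ is continuous in $\mu$, and Montel's theorem applies.

Fix $\theta_0\in K^\circ$ once and for all. For $m\ge2$, $\theta_1,\dots,\theta_m\in K^\circ$ and $s=(s_1,\dots,s_m)$, let
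\[
\mu_s=\Big(1-\sum_is_i\Big)\delta_{\theta_0}+\sum_is_i\delta_{\theta_i},
\qquad
\Phi(t)=\partial_{s_1}\cdots\partial_{s_m}\big(v_{\mu_s}(t\ell)\cdot u\big)\Big|_{s=0},\quad t\in[0,1].
\]
We call $\Phi$ the \emph{impurity coefficient} of $(\theta_1,\dots,\theta_m)$. All the laws involved are non-nestling. As in the proof of Theorem \ref{thm1}, and by Step 1 below, $\Phi$ is well defined and continuous.

\begin{proposition}\label{transfer}
Suppose that there are $\varepsilon_0\in(0,1)$ and a law $\mu_*$ with compact support in $K^\circ$ such that
\begin{equation}\label{ball}
(1-\varepsilon)\mu_*+\varepsilon\nu\in\mathcal E(\rho,\Gamma)\qquad\text{for all }\nu\in\cM,\ \varepsilon\in[0,\varepsilon_0].
\end{equation}
Then there is $\rho'>0$ such that, for every $m$ and every $\theta_1,\dots,\theta_m\in K^\circ$, the impurity coefficient extends holomorphically to $\DD_{\rho'}$.
\end{proposition}

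\begin{proof}
Let $\eta>0$ be the minimum of $\dr(\theta)\cdot\ell$ over $\operatorname{supp}\mu_*\cup\{\theta_0\}$, and let $\eta'$ be the minimum when $\theta_1,\dots,\theta_m$ are included. These bounds persist for $t\in[0,1]$. In this proof $C$ may depend on $m$ and the $\theta_i$. Put
\[
\nu_z=(1-z)\mu_*+z\delta_{\theta_0},\qquad
f(t,z,s)=v_{(1-\sum s_i)\nu_z+\sum s_i\delta_{\theta_i}}(t\ell)\cdot u,
\]
and $F(t,z)=\partial_{s_1}\cdots\partial_{s_m}f(t,z,0)$. Thus $\Phi=F(\cdot,1)$. The weights in \eqref{ND} are
\begin{equation}\label{wts}
\prod_x\Big[w_z(\gamma,x)+\sum_is_i\big(\theta_i^t(\gamma,x)-w_z(\gamma,x)\big)\Big],
\qquad w_z(\gamma,x)=\int\theta^t(\gamma,x)\,\nu_z(d\theta).
\end{equation}

\emph{Step 1: dependence on $s$.} Let $t,z\in[0,1]$ and let $s$ be complex. The modulus of \eqref{wts} is at most $(1+2\sum|s_i|)^{|\gamma|}$ times the weight under a probability law with drifts at least $\eta'$. By Lemma \ref{regen}(ii), $\mathsf N$ and $\mathsf D$ are bounded and holomorphic in $s$ on a polydisc around $0$, uniformly in $t$ and $z$. Since $\mathsf D\ge1$ at $s=0$, the same holds for $f$ on a smaller polydisc.

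\emph{Step 2: dependence on $z$.} We claim that $F$ is holomorphic in $z$ and bounded on $[0,1]\times\Omega$, for an ellipse $\Omega=\{|z|+|1-z|<e^{\delta_1}\}$ that does not depend on $m$ or on the $\theta_i$.

For $z\in\Omega$ we have $|w_z|\le e^{\delta_1}w_{z'}$, where $z'=|z|/(|z|+|1-z|)\in[0,1]$. Let $T\subset\{1,\dots,m\}$. The coefficient of $\prod_{i\in T}s_i$ in \eqref{wts} is a sum over the placements of the labels of $T$ at distinct sites from which $\gamma$ takes a step. Expanding the differences, we bound its modulus by
\[
e^{\delta_1R(\gamma)}R(\gamma)^m\sum_{B}W_{z',B}(\gamma).
\]
Here $B$ runs over such placements of subsets of $T$. The term $W_{z',B}(\gamma)$ is the annealed probability of $\gamma$ when the site with label $i$ carries $\theta_i^t$ and all other sites are drawn from $\nu_{z'}$ and tilted.

If $R(\gamma)=n$, these sites are within distance $n$ of the origin, which leaves at most $Cn^{dm}$ choices of $B$. Apply Lemma \ref{weak}(ii) for each $B$ and average over the environment. The series for the coefficients of $\prod_Ts_i$ in $\mathsf N$ and $\mathsf D$ are then dominated by
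\[
C\sum_nn^{m+dm}e^{(\delta_1-c_*)n}.
\]
This is finite for $\delta_1=c_*/2$, so these coefficients are bounded and holomorphic on $\Omega$.

For $T=\emptyset$ the bound does not involve the impurities, and $\mathsf D\ge1$ for $z\in[0,1]$. After reducing $\delta_1$, independently of $m$, we therefore have $|\mathsf D|\ge1/2$ on $\Omega$ at $s=0$. The claim follows from the quotient rule.

\emph{Step 3: transfer.} Let $I=[0,\rho/4]$, and let $a_k(z,s)$ be the $k$-th Chebyshev coefficient of $f(\cdot,z,s)$ on $I$. The Bernstein ellipse of $I$ with parameter $2$ lies in $\DD_\rho$. By \eqref{ball} and Bernstein's bound \cite[Theorem 8.1]{Tre},
\[
|a_k(z,s)|\le2\Gamma\,2^{-k}\qquad\text{for }z\in[0,\varepsilon_0/2],\ s\in[0,\varepsilon_0/(2m)]^m.
\]

The Chebyshev coefficient of $F(\cdot,z)$ is $\alpha_k(z)=\partial_{s_1}\cdots\partial_{s_m}a_k(z,0)$. By Step 1, for such $z$ and small $r$, the Taylor polynomial of $a_k(z,\cdot)$ of degree $2m-1$ is bounded on $[0,r]^m$ by $C(2^{-k}+r^{2m})$. All norms on polynomials of fixed degree are equivalent, so after rescaling we get $|\alpha_k(z)|\le Cr^{-m}(2^{-k}+r^{2m})$. The choice $r=2^{-k/(2m)}$, for large $k$, gives
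\[
|\alpha_k(z)|\le C2^{-k/2}\qquad\text{for }z\in[0,\varepsilon_0/2].
\]

By Step 2, $\alpha_k$ is holomorphic on $\Omega$ and bounded there uniformly in $k$. Let $\varpi>0$ be the harmonic measure of the slit $[0,\varepsilon_0/2]$ in $\Omega$, seen from $1$. The two-constants theorem \cite[Section 4.3]{Ran} gives $|\alpha_k(1)|\le C2^{-\varpi k/2}$. Hence the Chebyshev series of $\Phi$ converges inside the Bernstein ellipse of $I$ with parameter $2^{\varpi/2}$. This ellipse contains a disc centred at $0$, and it does not depend on the impurities.
\end{proof}

\section{Poles of the impurity coefficients and proof of Theorem \ref{thm2}}\label{s4}

We now show that the conclusion of Proposition \ref{transfer} is impossible.

\begin{proposition}\label{poles}
For every $\rho'>0$ there are $m\ge2$ and $\theta_1,\dots,\theta_m\in K^\circ$ whose impurity coefficient has no holomorphic extension to $\DD_{\rho'}$.
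\end{proposition}

\subsection{Arrangements and their determinants}

Take $\lambda,\delta$ as in \eqref{super} with $\eta=\dr(\theta_0)\cdot\ell$. For a kernel $Q$ on $\Z^d$ set
\[
\|Q\|=\max_{j=1,2}\ \sup_x\sum_y|Q(x,y)|e^{-j\lambda(y-x)\cdot\ell}.
\]
Let $Q_0(x,x+e)=\theta_0^t(e)$. Choose $\rho_0\in(0,1)$ such that, for complex $|t|\le\rho_0$, we have $\|Q_0\|\le e^{-\delta}$ and $Z_\theta(t\ell)\ne0$ for all $\theta\in K$. Then $G_0=\sum_nQ_0^n$ is holomorphic in $t$ and
\begin{equation}\label{decay}
|G_0(x,y)|e^{-j\lambda(y-x)\cdot\ell}\le Ce^{-\delta|x-y|_1},\qquad j=1,2.
\end{equation}

An \emph{arrangement} $B$ assigns distinct sites $b_i$ to the labels $i$ of a subset of $\{1,\dots,m\}$. We use $B$ also for its set of sites, and write $i\in B$ if the label $i$ occurs. Put
\[
(J_{i,b}\,g)(x)=\one_{\{x=b\}}\sum_e(\theta_i^t-\theta_0^t)(e)\,g(x+e),\qquad Q_B=Q_0+\sum_{i\in B}J_{i,b_i},
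\]
\[
M_B(i,j)=(J_{i,b_i}G_0)(b_i,b_j),\qquad \Delta_B=\det(I-M_B),\qquad\Delta_\emptyset=1 .
\]
If $\Delta_B\ne0$, then $I-Q_B$ has the inverse
\[
G_B=G_0+\sum_{i,j\in B}G_0(\cdot,b_i)\,(I-M_B)^{-1}(i,j)\,(J_{j,b_j}G_0)(b_j,\cdot).
\]
By \eqref{decay} and Cramer's rule, $\|G_B\|\le C_m/|\Delta_B|$.

For real $t$ there is a probabilistic formula, valid for arbitrary probability vectors in place of the $\theta_i^t$. Enumerate the sites of $B$ as $x_1,x_2,\dots$. For a Markov kernel $Q$, let $\mathfrak g(Q,B)\in[1,\infty]$ be the product over $k$ of the expected number of visits to $x_k$, starting from $x_k$, before hitting $\{x_1,\dots,x_{k-1}\}$. Then
\begin{equation}\label{prob}
\Delta_B=\mathfrak g(Q_0,B)/\mathfrak g(Q_B,B).
\end{equation}
Indeed, multiply all kernels by $\zeta<1$. Successive Schur complements show that $\mathfrak g$ is the determinant of the Green function restricted to $B$, whatever the enumeration (see \cite[Chapter 9]{LL}). The resolvent identity on $B$ reads $G_B(I-M_B)=G_0$. Take determinants and let $\zeta\uparrow1$.

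In particular, for real $t$, $\Delta_B=0$ if and only if some site of $B$ is recurrent for $Q_B$.

Fix $\theta_1,\dots,\theta_m\in K^\circ$, and let $\cZ$ be the set of $t\in\DD_{\rho_0}$ at which some $\Delta_B$ vanishes. It does not meet $[0,\rho_0)$, so it is countable. Let $A$ be an arrangement of all $m$ labels. We call $t_*\in\cZ$ an \emph{$A$-point} if the arrangements $B$ with $\Delta_B(t_*)=0$ are exactly the translates of $A$.

\begin{lemma}\label{closed}
The set $\cZ$ is relatively closed, and $\sup_B\|G_B\|$ is locally bounded off $\cZ$. Near an $A$-point, $\|G_B\|$ is bounded uniformly over all $B$ that are not translates of $A$.
\end{lemma}

\begin{proof}
Let $B_n$ be arrangements and $t_n\to t\in\DD_{\rho_0}$. Along a subsequence the set of labels is constant, and each difference $b_i-b_j$ is constant or tends to infinity. The labels thus split into rigid clusters. Conjugate $M_{B_n}$ by the weights in \eqref{decay}. The entries between different clusters tend to $0$, so $\Delta_{B_n}(t_n)$ converges to the product of the determinants of the clusters at $t$. This product is non-zero if $t\notin\cZ$. It is also non-zero if $t$ is an $A$-point and no $B_n$ is a translate of $A$. All the assertions follow.
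\end{proof}

\subsection{Continuation of the impurity coefficient}

Put $\varphi_j=(\dr(\theta_j^t)-\dr(\theta_0^t))\cdot u$ and
\begin{equation}\label{U}
U_A=\sum_{i,j}\big[(I-M_A)^{-1}M_A\big](i,j)\,\varphi_j .
\end{equation}

\begin{lemma}\label{cont}
There is a holomorphic function $\Psi$ on $\DD_{\rho_0}\setminus\cZ$ that equals $\Phi$ on $[0,\rho_0)$. Near any $A$-point, $\Psi-U_A$ is bounded.
\end{lemma}

\begin{proof}
\emph{Step 1: finite times.} Fix $t\in[0,\rho_0)$, and let $g_n(s)=E_0[(X_{n+1}-X_n)\cdot u]$ under the law $\mu_s$. We claim that
\begin{equation}\label{gn}
\partial_{s_1}\cdots\partial_{s_m}g_n(0)\longrightarrow\Phi(t).
\end{equation}
We use Kendall's theorem in the form \cite[Theorem 3.2]{Bax}: a renewal sequence converges exponentially fast, with constants depending only on an exponential moment of the increment and on a lower bound for the probability that the increment equals $1$. Here that probability is at least $\kappa$.

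Decomposing at the last cut time not exceeding $n$ and using Lemma \ref{regen}(i),(ii), we get $|g_n(s)-v_{\mu_s}(t\ell)\cdot u|\le Ce^{-cn}$, uniformly on $[0,1/m]^m$. The function $g_{n+1}-g_n$ is a polynomial in $s$ of degree at most $n+2$. By Markov's inequality for polynomials, each of its derivatives of fixed order is exponentially small on that cube. This proves \eqref{gn}.

\emph{Step 2: a signed Markov chain.} For the successive steps $e_1,\dots,e_k$ taken from one site, we have, omitting $t$,
\[
\prod_{l}\theta_i(e_l)-\prod_{l}\theta_0(e_l)=\sum_{l}\theta_0(e_1)\cdots\theta_0(e_{l-1})\,(\theta_i-\theta_0)(e_l)\,\theta_i(e_{l+1})\cdots\theta_i(e_k).
\]
So, in the coefficient of $s_1\cdots s_m$ in \eqref{wts} with $z=1$, each label is switched on once, at the current position of the walk, and stays there afterwards.

To encode this, consider functions $F(B,x)$ invariant under simultaneous translation of $B$ and $x$. The constant $F(\emptyset,x)$ is denoted by $F(\emptyset)$, and $\Pi F=F-F(\emptyset)$. Define $(QF)(B,\cdot)=Q_BF(B,\cdot)$ and, for $i\notin B$,
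\[
(V_iF)(B,x)=\one_{\{x\notin B\}}\sum_e(\theta_i^t-\theta_0^t)(e)\,F(B+(i,x),x+e),
\]
where $B+(i,x)$ is $B$ with the label $i$ added at $x$. Let $f(B,x)$ be the $u$-component of the drift of $Q_B$ at $x$, and let $f_i(B,x)=\one_{\{x\notin B\}}\varphi_i$.

For $\zeta\in(0,1)$ put $G^\zeta=\sum_n\zeta^nQ^n$. Summing over the order $(i_1,\dots,i_m)$ in which the labels are switched on,
\[
\sum_n\zeta^n\partial_{s_1}\cdots\partial_{s_m}g_n(0)
=\zeta^{m-1}\sum\big[G^\zeta V_{i_1}G^\zeta\cdots V_{i_{m-1}}G^\zeta(f_{i_m}+\zeta V_{i_m}G^\zeta f)\big](\emptyset).
\]
The operator $Q$ fixes constants, each $V_i$ annihilates them, and $(G^\zeta F)(\emptyset)=F(\emptyset)/(1-\zeta)$. Hence \eqref{gn} gives
\begin{equation}\label{abel}
\Phi(t)=\lim_{\zeta\uparrow1}\sum\big[V_{i_1}G^\zeta\Pi\cdots V_{i_{m-1}}G^\zeta\Pi\,(f_{i_m}+\zeta V_{i_m}G^\zeta\Pi f)\big](\emptyset).
\end{equation}

\emph{Step 3: a Banach space.} Put
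\[
\widehat F(B,x)=\sum_{B'\subset B}(-1)^{|B\setminus B'|}F(B',x),\qquad
w(B,x)=\exp\Big\{\lambda\max_{y\in B\cup\{x\}}(y-x)\cdot\ell+\lambda\min_{y\in B\cup\{x\}}(y-x)\cdot\ell\Big\}.
\]
For $T\subset\{1,\dots,m\}$, let $\mathcal B_T$ be the space of functions on arrangements with labels in $T$ for which the norm $\sup|\widehat F|/w$ is finite. Let $\mathcal B_T^0$ be the subspace where $F(\emptyset)=0$. The functions $f$ and $f_i$ belong to these spaces $\mathcal B_T$.

The weight has two useful properties. First, $w(B,x)$ does not change if a label is added or removed at $x$. Second, for $B\neq\emptyset$, $\log w(B,x)$ is a piecewise linear function of $x\cdot\ell$ with slopes $-\lambda$ and $-2\lambda$. Therefore
\begin{equation}\label{wlip}
w(B,y)\le w(B,x)\big(e^{-\lambda(y-x)\cdot\ell}+e^{-2\lambda(y-x)\cdot\ell}\big)\qquad(B\ne\emptyset).
\end{equation}

If $x\notin B$, then
\[
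\widehat{V_iF}(B,x)=\sum_e(\theta_i^t-\theta_0^t)(e)\big[\widehat F(B,x+e)+\widehat F(B+(i,x),x+e)\big].
\]
If $x=b_j\in B$, then $\widehat{V_iF}(B,x)$ is minus this expression with $B\setminus j$ in place of $B$. So $V_i:\mathcal B_{T\cup\{i\}}\to\mathcal B_T$ is bounded and holomorphic in $t$. Similarly,
\[
\widehat{QF}(B,\cdot)=Q_B\widehat F(B,\cdot)+\sum_{i\in B}J_{i,b_i}\widehat F(B\setminus i,\cdot),
\]
so $Q$ is bounded and holomorphic on $\mathcal B_T^0$.

On $\mathcal B_T^0$, the equation $(I-Q)\chi=F$ is solved recursively in $|B|$ by
\begin{equation}\label{rec}
\widehat\chi(B,\cdot)=G_B\Big[\widehat F(B,\cdot)+\sum_{i\in B}J_{i,b_i}\widehat\chi(B\setminus i,\cdot)\Big].
\end{equation}
By the two properties of $w$, the inverse $G=(I-Q)^{-1}$ is bounded on $\mathcal B_T^0$ in terms of the supremum of $\|G_B\|$ over arrangements with labels in $T$. It acts by $(GF)(B,\cdot)=G_BF(B,\cdot)$ for $B\neq\emptyset$. By Lemma \ref{closed} it is holomorphic off $\cZ$. We define
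\begin{equation}\label{Psi}
\Psi=\sum\big[V_{i_1}G\Pi\cdots V_{i_{m-1}}G\Pi\,(f_{i_m}+V_{i_m}G\Pi f)\big](\emptyset).
\end{equation}

For $t\in[0,\rho_0)$, Lemma \ref{weak}(i) bounds $\|\sum_n\zeta^nQ_B^n\|$ uniformly in $B$ and $\zeta\le1$. The same recursion shows that $G^\zeta$ is uniformly bounded on $\mathcal B_T^0$. By the resolvent identity it converges to $G$ in norm as $\zeta\uparrow1$. Thus \eqref{abel} gives $\Phi=\Psi$ there.

\emph{Step 4: the singular part.} Let $t$ be near an $A$-point. In \eqref{Psi}, every $G$ except the last acts on arrangements with fewer than $m$ labels. These operators are bounded, by Lemma \ref{closed}.

Let $\chi=G\Pi f$. Let $\chi_A$ equal $\chi$ on the translates of $A$ and $0$ elsewhere. We claim that $\chi-\chi_A$ is bounded in $\mathcal B_{\{1,\dots,m\}}$. If $B$ is not a translate of $A$, its transform at $B$ is $\widehat\chi(B,\cdot)$, which is controlled by \eqref{rec} and Lemma \ref{closed}. At $A$ its transform is $-\sum_{\emptyset\ne B\subsetneq A}\widehat\chi(B,\cdot)$, and $w(B,\cdot)\le C_Aw(A,\cdot)$ for these $B$. This proves the claim.

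It remains to compute the contribution of $\chi_A$. Write $a_i$ for the sites of $A$ and $J_i=J_{i,a_i}$. Let $\varphi$ be the function equal to $\varphi_j$ at $a_j$ and to $0$ off $A$, so that $\chi(A,\cdot)=G_A\varphi$. Define row vectors by $\pi_\emptyset\equiv1$ and
\[
\pi_B=\sum_{i\in B}\pi_{B\setminus i}J_iG_B,\qquad\emptyset\neq B\subset A.
\]
Following the supports through \eqref{Psi}, we see that $\chi_A$ contributes exactly $\pi_A\varphi$. The terms $\pi_B\varphi$ with $B\subsetneq A$ are bounded.

We have $\pi_B(I-Q_B)=\sum_{i\in B}\pi_{B\setminus i}J_i$ and $Q_A-Q_B=\sum_{i\in A\setminus B}J_i$. Summing over $B$, all terms but those from $\pi_\emptyset$ cancel:
\[
\sum_{\emptyset\ne B\subset A}\pi_B(I-Q_A)=\pi_\emptyset\sum_iJ_i .
\]
Hence, up to a bounded function, $\Psi$ equals $\sum_{i,j}Y(i,j)\varphi_j$, where $Y(i,j)=(J_iG_A)(a_i,a_j)$. The resolvent identity gives $Y=M_A+M_AY$, so this sum is $U_A$.
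\end{proof}

\subsection{Zeros near the origin}

Since $0\in\cN$, there is $\theta_*\in K$ with $\dr(\theta_*)=0$, that is, $\theta_*(e)=\theta_*(-e)$. Let $A_n$ be the box $\{1,\dots,n\}^d$, labelled in any way by $m=n^d$ labels.

\begin{lemma}\label{zero}
Let $\rho'\in(0,\rho_0)$ and $\theta_1=\dots=\theta_m=\theta_*$. For some $n\ge3$, the function $\Delta_{A_n}$ has a zero in $\DD_{\rho'}$.
\end{lemma}

\begin{proof}
Let $p_k(\theta)$ be the probability that the homogeneous walk with steps $\theta$ is at its starting point at time $k$. Put $\mathcal L(\theta)=\sum_{k\ge1}p_k(\theta)/k$, which is finite for elliptic $\theta$. We first show that, for real $|t|<\rho'$,
\begin{equation}\label{szego}
n^{-d}\log\Delta_{A_n}(t)\longrightarrow\mathcal L(\theta_0^t)-\mathcal L(\theta_*^t).
\end{equation}

We use \eqref{prob} with the following enumeration. Begin with a corner of maximal level. Continue with the other sites on the faces of the box, each adjacent to an earlier one. This is possible because the union of the faces is connected when $d\ge2$. List the inner sites last.

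For both $Q_0$ and $Q_{A_n}$ the first factor is bounded. Indeed, the walk can step to a higher level and then, since $\|Q_0\|\le e^{-\delta}$, stay at or above it with probability at least $1-e^{-\delta}$. Each of the other $O(n^{d-1})$ factors from the faces is at most $1/\kappa$.

The inner factors multiply to $1/\det(I-Q^{\rm in})=\exp\sum_k\operatorname{Tr}(Q^{\rm in})^k/k$. Here $Q^{\rm in}$ is the homogeneous kernel, with steps $\theta=\theta_0^t$ or $\theta=\theta_*^t$, restricted to the inner sites. The quantity $n^{-d}\operatorname{Tr}(Q^{\rm in})^k$ is at most $p_k(\theta)$ and converges to it. Dominated convergence gives \eqref{szego}.

Suppose now that no $\Delta_{A_n}$ vanishes in $\DD_{\rho'}$. By \eqref{decay}, the eigenvalues of $M_{A_n}$ are bounded uniformly in $n$. So the holomorphic functions $\Delta_{A_n}^{1/n^d}$, chosen positive on the real axis, are uniformly bounded. By Vitali's theorem, the right side of \eqref{szego} is analytic at $t=0$. The function $\mathcal L(\theta_0^t)$ is analytic, because $|p_k(\theta_0^t)|\le\|Q_0\|^k$. Hence $\mathcal L(\theta_*^t)$ is analytic at $0$.

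The exponential factors of the tilt cancel along a loop, so
\[
\mathcal L(\theta_*^t)=\sum_{k\ge1}\frac{p_k(\theta_*)}{k}\,y^k,\qquad \frac1y=\sum_e\theta_*(e)\cosh(t\,e\cdot\ell).
\]
This is an even function of $t$, hence an analytic function of $t^2$. Moreover $t^2$ is an analytic function of $y$ near $y=1$. The power series in $y$ therefore continues analytically past $y=1$. But its coefficients are non-negative, and its radius of convergence is $1$ because $p_{2k}(\theta_*)\ge ck^{-d/2}$. This contradicts Pringsheim's theorem.
\end{proof}

\subsection{Absence of cancellations}

The functions $\Delta_B$ and $H_A:=\Delta_AU_A$ are polynomials in the vectors $\vartheta_i=\theta_i^t$, with coefficients holomorphic in $t$. We now regard $\vartheta_1,\dots,\vartheta_m$ as independent variables in the affine space $\mathbb A=\{\vartheta\in\mathbb C^\Lambda:\sum_e\vartheta(e)=1\}$. Each $\Delta_B$ has degree at most one in each $\vartheta_i$. Setting $\vartheta_i=\theta_0^t$ amounts to deleting the label $i$.

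\begin{lemma}\label{alg}
Let $t\in(-\rho_0,\rho_0)$, and let $A$ be a connected arrangement of all $m\ge2$ labels. Then $\Delta_A$ is irreducible. It does not divide $H_A$, and it divides $\Delta_B$ only if $B$ is a translate of $A$.
\end{lemma}

\begin{proof}
Take labels $i\ne j$ and $e\in\Lambda$. Set $\vartheta_i=\delta_e$ and $\vartheta_j=\delta_{-e}$, and give all other labels the value $\theta_0^t$. We claim that
\begin{equation}\label{arrows}
\Delta_B=0\quad\Longleftrightarrow\quad i,j\in B\ \text{ and }\ b_j=b_i+e .
\end{equation}
If $b_j=b_i+e$, the two sites form a recurrent class. Otherwise, each modified site sends the walk to an unmodified one. From there, one of the $2d\ge4$ axis rays avoids the modified sites, so the walk can get far ahead of them in level and never return. The claim follows from \eqref{prob}.

Suppose that $\Delta_A=F_1F_2$ with non-constant factors. No $\vartheta_i$ occurs in both. So the labels split into two non-empty classes, with $F_1$ depending only on the first and $F_2$ only on the second. As $A$ is connected, there are labels $i,j$ in different classes with $a_j=a_i+e$. Showing only the variables $\vartheta_i,\vartheta_j$, and setting the others equal to $\theta_0^t$, we get
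\[
\Delta_A(\delta_e,\delta_{-e})\,\Delta_A(\theta_0^t,\theta_0^t)=\Delta_A(\delta_e,\theta_0^t)\,\Delta_A(\theta_0^t,\delta_{-e}).
\]
By \eqref{arrows} the left side is zero and the right side is not. So $\Delta_A$ is irreducible.

If $\Delta_A$ divides $\Delta_B$, then by \eqref{arrows} the relation $a_j=a_i+e$ implies $i,j\in B$ and $b_j=b_i+e$. By connectedness, $B$ is a translate of $A$.

If $\Delta_A$ divided $H_A$, then $U_A$ would be a polynomial. Set all variables except $\vartheta_1$ equal to $\theta_0^t$. Then \eqref{U} becomes
\[
U_A=\frac{\alpha\,\varphi_1}{1-\alpha},\qquad \alpha=\sum_e(\vartheta_1-\theta_0^t)(e)\,G_0(e,0).
\]
Both $\alpha$ and $\varphi_1$ are linear forms in $\vartheta_1-\theta_0^t$, and $\varphi_1\not\equiv0$. Reflecting paths gives $G_0(e,0)/G_0(-e,0)=\theta_0^t(-e)/\theta_0^t(e)$. This differs from $1$ for some $e$, since the homogeneous walk has non-zero drift, as $\|Q_0\|<1$. So $\alpha\not\equiv0$, and $1-\alpha$ does not divide $\alpha\varphi_1$.
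\end{proof}

\begin{proof}[Proof of Proposition \ref{poles}]
We may assume $\rho'<\rho_0$. Take $A=A_n$ from Lemma \ref{zero}, and put $N=m(2d-1)$. Let $\mathcal O$ be a small neighbourhood of $(\theta_*,\dots,\theta_*)$ in $\mathbb A^m\cong\mathbb C^N$. By Hurwitz's theorem, for every $(\theta_i)\in\mathcal O$ the function $t\mapsto\Delta_A$ has a zero in $\DD_{\rho'}$. For each fixed $t$, the map $(\theta_i)\mapsto(\theta_i^t)$ is biholomorphic on $\mathcal O$.

Let $H$ be either $H_A$ or one of the countably many $\Delta_B$ with $B$ not a translate of $A$. By Lemma \ref{alg}, the polynomials $\Delta_A$ and $H$ are coprime for every real $t$.

They are then coprime over the field of meromorphic functions on $\DD_{\rho_0}$, since a common factor would specialize to one at almost every real $t$. So, for each coordinate $\xi$ of $\mathbb A^m$, some polynomial combination of $\Delta_A$ and $H$ is non-zero and does not involve $\xi$. These relations can be specialized at every complex $t$ outside a discrete set. Hence $\Delta_A$ and $H$ are coprime for all such $t$.

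Consider the analytic set $\Sigma_H=\{\Delta_A=H=0\}\subset\DD_{\rho'}\times\mathcal O$. Its fibres over $t$ have dimension at most $N-2$, except for countably many $t$. All its fibres have dimension at most $N-1$, because $\Delta_A=1$ when every $\vartheta_i$ equals $\theta_0^t$. Thus $\dim\Sigma_H\le N-1$. The projection of $\Sigma_H$ to $\mathcal O$ lies in a countable union of complex submanifolds of dimension less than $N$. It therefore meets the real points of $\mathcal O$ in a Lebesgue null set.

By convexity, $(K^\circ)^m\cap\mathcal O$ has positive measure. Choose $(\theta_1,\dots,\theta_m)$ in it, outside the projections of all the $\Sigma_H$. A zero $t_*\in\DD_{\rho'}$ of $\Delta_A$ is then an $A$-point, and $H_A(t_*)\ne0$. So $U_A$ has a pole at $t_*$, and by Lemma \ref{cont} the function $\Psi$ is unbounded near $t_*$.

The set $\DD_{\rho'}\setminus\cZ$ is open and connected, since $\cZ$ is closed and countable. A holomorphic extension of $\Phi$ to $\DD_{\rho'}$ would coincide with $\Psi$ on this set. This is impossible.
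\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} and Corollary \ref{cor}]
By Propositions \ref{transfer} and \ref{poles}, property \eqref{ball} never holds. Laws with compact support in $K^\circ$ are dense in $\cM$, and a weak neighbourhood of $\mu_*$ contains a total variation ball around it. So the closed set $\mathcal E(\rho,\Gamma)$ has empty interior.

The same is true in the space of densities. Densities with compact support in $K^\circ$ are dense in $L^1$. An $L^1$ ball around one of them, contained in $\mathcal E(\rho,\Gamma)$, gives \eqref{ball} for absolutely continuous $\nu$, and then for all $\nu$ by weak closedness.

Take a countable dense set of points $h_0\in\partial\cN$, each with a vector $\ell$ satisfying \eqref{exit}. By Baire's theorem, a generic $\mu$ lies outside all the sets $\mathcal E(1/k,k)$, $k\ge1$, associated with these pairs and with $u\in\{e_1,\dots,e_d\}$.

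Suppose that $v_\mu\cdot e_j$ agreed on $O\setminus\cN$ with a real analytic function on $O$. The set $O$ contains one of the chosen points $h_0$, and $h_0+t\ell\notin\cN$ for $t>0$. So $\mu$ would belong to one of the sets $\mathcal E(1/k,k)$. This proves the theorem.

For the corollary, $h_0=t_\kappa e_1$ belongs to $\partial\cN$ and satisfies \eqref{exit} with $\ell=e_1$. Apply the above with $u=e_1$, together with Theorem \ref{thm1}. The speed is positive near $t_\kappa$ because $v\cdot\ell>0$ in \eqref{ND}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{regen}}\label{apx}

We follow \cite{Kal,SZ,Sz}, keeping track of the constants. Let $U\ni0$ be finite and connected, and let $G_U$ be the quenched Green function killed outside $U$. By \cite[Proposition 1]{Kal}, the annealed exit distribution from $U$ equals that of the Markov chain with transition probabilities
\[
\widehat\omega_x(e)=\mathbb E[G_U(0,x)\,\omega_x(e)]\,/\,\mathbb E[G_U(0,x)],\qquad x\in U.
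\]
We have $G_U(0,x)=P_{0,\omega}[\text{hit }x\text{ in }U]/\sum_e\omega_x(e)r_e$, where $r_e$ is the probability of leaving $U$ from $x+e$ before hitting $x$. The numerator and the $r_e$ are independent of $\omega_x$. The denominator lies between $\kappa\max_er_e$ and $\max_er_e$. So \eqref{kal} implies $\dr(\widehat\omega_x)\cdot\ell\ge\varepsilon$.

Take $\lambda,\delta$ as in \eqref{super} with $\eta=\varepsilon$. For this chain, $e^{-\lambda X_n\cdot\ell+2\delta n}$ is a supermartingale up to the exit time. Let $U$ be the component of $0$ in $\{-a\le x\cdot\ell<L,\ |x|_1<r\}$. The chain exits below level $-a$ with probability at most $e^{-2\delta-\lambda a}$. It needs at least $r$ steps to reach $\{|x|_1=r\}$, so it exits there with probability at most $e^{\lambda(L+1)-2\delta r}$.

Letting $L,r\to\infty$ gives
\begin{equation}\label{back}
P_0\big[\inf_nX_n\cdot\ell<-a\big]\le e^{-2\delta-\lambda a}\qquad(a\ge0).
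\end{equation}
In particular $\beta:=P_0[\sigma=\infty]\ge1-e^{-2\delta}$. Taking instead $a=L$ and $r=CL$ shows that, with probability at least $1-Ce^{-cL}$, the walk reaches level $L$ and first does so within distance $CL$ of the origin. So the levels are a.s.\ unbounded above. A union bound over that hitting point, together with \eqref{back}, gives
\[
P_0[\overline M\ge L,\ \sigma<\infty]\le Ce^{-cL}.
\]

Until it fails, an attempt uses only the environment in a half-space from which no earlier step has been taken. Under $P_0$ the attempts are therefore independent copies of the walk stopped at time $\sigma$. It follows that $\tau_1<\infty$ a.s., and that for small $\delta'$
\begin{equation}\label{height}
E_0\big[e^{\delta'X_{\tau_1}\cdot\ell}\big]\le e^{\delta'}\sum_{k\ge0}E_0\big[e^{\delta'(\overline M+1)};\sigma<\infty\big]^k\le C .
\end{equation}
The constants depend only on $d$ and $\varepsilon$.

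The same independence shows that the path after $\tau_1$ has law $P_0[\,\cdot\mid\sigma=\infty]$ and is independent of the path before. It also shows that, for $\gamma\in\cI$, the event that $\sigma=\infty$ and the path up to $\tau_1$ is $\gamma$ has probability $W_\nu(\gamma)\beta$. This proves (i).

For (ii), condition \eqref{kal} holds with $\varepsilon=\kappa\eta$, and
\[
P_0[\tau_1\ge n]\le P_0[X_{\tau_1}\cdot\ell\ge\eta n/2]+P_0[X_n\cdot\ell<\eta n/2].
\]
Both terms decay exponentially, by \eqref{height} and Azuma's inequality. Conditioning on $\sigma=\infty$ costs only a factor $1/\beta$.

For (iii), suppose that $\dr(\omega_x)\cdot\ell\ge-\eta$ everywhere, with $0<\eta\le\kappa/6$. For an integer $L\geq1$, let $T$ be the exit time from $\{0\le x\cdot\ell\le L\}$, and put $a=3\eta/\kappa+1/(2L)\le1$. We have $e^y\ge1+y+y^2/3$ for $|y|\le1$, and $\sum_e\omega_x(e)(e\cdot\ell)^2\ge2\kappa$. So before time $T$ the process $e^{aX_n\cdot\ell}$ has conditional increments of mean at least $\kappa a^2/3$. Hence
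\[
\sup_xE_{x,\omega}[T]\le CL^2e^{3\eta L/\kappa}.
\]
By the Markov property, $E_{0,\omega}[T^{2k}]\le C_k(L^2e^{3\eta L/\kappa})^{2k}$.

On the event $\{\sigma=\infty,\ L-1<X_{\tau_1}\cdot\ell\le L\}$ we have $\tau_1\le T$. By \eqref{height} and the Cauchy--Schwarz inequality,
\[
E_0[\tau_1^k;\sigma=\infty]\le C_k\sum_{L\ge1}L^{2k}e^{3k\eta L/\kappa}e^{-\delta'L/2}.
\]
The sum is bounded if $\eta\le\kappa\delta'/(12k)$. This proves (iii). \hfill$\square$

\end{document}
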